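\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}

\title{On the pronormality of subgroups of odd index in finite simple symplectic groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One calls a subgroup $H\le G$ \emph{pronormal} if every conjugate $H^y$ is already conjugate to $H$ in $\langle H,H^y\rangle$. Kondrat'ev, Maslova and Revin proved that all subgroups of odd index in $PSp_{2n}(q)$ are pronormal when $q\equiv\pm3\pmod 8$ and $n$ is a power of $2$. Their proof depends on the classification of maximal subgroups of odd index, and through it on the classification of finite simple groups. We give a short direct proof, based on Sylow's theorem, Dickson's list of the subgroups of $PSL_2$, and three computations with $2\times2$ matrices.
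\end{abstract}

\section*{Introduction}

A subgroup $H$ is \emph{pronormal} in a group $G$, in the sense of P.~Hall, if for each $y\in G$ some element of $\langle H,H^y\rangle$ conjugates $H$ to $H^y$. The groups whose pronormal subgroups we discuss are all finite.

Vdovin and Revin \cite{VR} conjectured that odd index forces pronormality in a simple group. Kondrat'ev, Maslova and Revin verified this for most families \cite{KMR1}, and then found counterexamples in $PSp_{6n}(q)$ with $q\equiv\pm3\pmod8$ \cite{KMR2}. This led them to ask exactly which simple groups have the conjectured property. For symplectic groups they obtained the following two theorems in \cite{KMR3}, the second being the main result of that paper.

\begin{Theorem}
If $q\equiv\pm3\pmod8$ and $n$ has neither of the forms $2^w$ and $2^w(2^{2k}+1)$, then some subgroup of odd index in $PSp_{2n}(q)$ is not pronormal.
\end{Theorem}

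\begin{Theorem}
If $q\equiv\pm3\pmod8$ and $n=2^w\ge2$, then every subgroup of odd index in $PSp_{2n}(q)$ is pronormal.
\end{Theorem}

The proof of Theorem~2 in \cite{KMR3} is an induction on $q$. It runs through Maslova's list \cite{Mas} of maximal subgroups of odd index, which rests on \cite{LS,Kan} and so on the classification of finite simple groups. It also treats separately the wreath products of $C_3$, $A_4$, $A_5$ and $PSL_2(q)$ with a symmetric group. The theorem was later extended to $n=2^w(2^{2k}+1)$ \cite{KMR4} and to direct products \cite{GMR,MR}. The arguments in the survey \cite{Surv} and in \cite{MR} use the same list, and we know of no earlier proof that avoids it.

Our purpose is to prove Theorem~2 without induction and without any information on the maximal subgroups of $PSp_{2n}(q)$. A Sylow $2$-subgroup $S$ of $Sp_{2n}(q)$ has normalizer $S\langle g\rangle$ with $|g|=3$. We cut matrices into $2\times2$ blocks and look at the determinants of the blocks. If an overgroup $K$ of $S$ has a block whose determinant is neither $0$ nor $1$, then $g\in K$. Otherwise $K$ is block monomial. It follows quickly that every $H\ge S$ satisfies
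$$g\in\langle H,H^g\rangle\quad\text{or}\quad H^g=H,$$
and this gives the theorem.

Several ingredients are borrowed. The description of $S$ and its normalizer is due to Carter and Fong \cite{CF}. The reduction to elements of this normalizer is \cite[Lemma~5]{VR}, and the use of $C_3\wr S_n$ comes from \cite{KMR2,KMR3}. Studying an overgroup of $S$ through the conjugates of a subgroup supported on a plane is an idea of Aschbacher \cite{Asch}. Our matrix notation is that of quaternionic reflection groups \cite{Coh}, and the matrices in Lemma~3 belong to the known reflection group $2^{1+4}.A_5$. What we contribute is the direct argument of Lemmas~3--5 and its application to pronormality.

\medskip
\noindent\textbf{Remark.} For completeness we also prove Theorem~1. There the example is that of \cite{KMR2,KMR3}. The case $n=2^w(2^{2k}+1)$, $k\ge1$, is not considered here.

\section*{Auxiliary results}

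Throughout, $q\equiv\pm3\pmod8$, $F=\mathbb F_q$, $\Omega$ is an algebraic closure of $F$, and $G=Sp_{2n}(q)$. Every subgroup of odd index in $G$ contains $-1$, and is pronormal exactly when its image in $PSp_{2n}(q)$ is. So it suffices to prove both theorems for $G$.

Write the natural module as $V=V_1\perp\dots\perp V_n$, where each $V_l$ is a copy of $F^2$ with the determinant form. Elements of $G$ act on the left, as $n\times n$ matrices $y=(y_{lm})$ with \emph{blocks} $y_{lm}\in M_2(F)$. Call $y$ \emph{monomial} if it permutes the $V_l$. The adjoint $b^*$ of a block $b$ is its adjugate, so
$$bb^*=b^*b=\det b,\qquad \det(b-c)=\det b+\det c-\tr(bc^*).$$
The adjoint $y^*$ of a block matrix or block column is obtained by transposing and applying $*$ to each block. Thus $G=\{y\mid y^*y=1\}$.

For $c\in SL_2(q)$, let $[c]_l\in G$ act as $c$ on $V_l$ and trivially on the other summands. Put $z_l=[-1]_l$. If $u$ is the $m$th block column of $y\in G$, then
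\begin{equation}\label{col}
\sum_l\det y_{lm}=u^*u=1,\qquad y[c]_my^{-1}=1+u(c-1)u^*.
\end{equation}

A Sylow $2$-subgroup of $SL_2(q)$ is a quaternion group $Q=\{\pm1,\pm\bi,\pm\bj,\pm\bk\}$, where $\bk=\bi\bj$, and it spans $M_2(F)$. The element
$$\omega=-\tfrac12(1+\bi)(1+\bj)\in SL_2(q)$$
has order $3$ and permutes $\bi,\bj,\bk$ cyclically by conjugation. The normalizer of $Q$ in $SL_2(q)$ is $Q\langle\omega\rangle$. Regard $S_n$ as the group of block permutation matrices, choose a Sylow $2$-subgroup $P$ of $S_n$, and put
$$A=[Q]_1\times\dots\times[Q]_n,\qquad S=AP,\qquad M=Q\langle\omega\rangle\wr S_n,\qquad g=[\omega]_1\cdots[\omega]_n.$$
Since $(q^{2l}-1)_2=8\,l_2$, we have $|G|_2=8^n(n!)_2$, so $S$ is a Sylow $2$-subgroup of $G$. The group $M$ consists of the monomial elements of $G$ that normalize $A$. Moreover $M/A=\mathbb F_3^n\rtimes S_n$, and $gA=(1,\dots,1)$ is central in $M/A$.

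The first two lemmas are classical. We count the four-group as dihedral.

\begin{Lemma}[Dickson]
Let $Y$ be a finite subgroup of $PGL_2(\Omega)$. If $Y$ fixes no point of the projective line, then $Y$ is dihedral or contains $A_4$. If $Y$ is a $2$-group, then it is cyclic or dihedral.
\end{Lemma}

\begin{proof}
The group $Y$ lies in some $PSL_2(p^f)$, where $p=\operatorname{char}F$ is odd. By \cite[II.8.27]{Hup}, it is cyclic, or has a nontrivial normal $p$-subgroup, or is dihedral, or is one of $A_4$, $S_4$, $A_5$, $PSL_2(p^m)$, $PGL_2(p^m)$. Groups of the first two kinds fix a point, and those of the last kind contain $A_4$.
\end{proof}

\begin{Lemma}[cf.\ \cite{CF}]
{\rm(1)} Let $s\in S$ and $\dim(s-1)V=2$. Then either $s\in[Q]_l$ for some $l$, or $s$ acts as $\left(\begin{smallmatrix}0&c^{-1}\\c&0\end{smallmatrix}\right)$, with $c\in Q$, on some $V_l\perp V_m$ and trivially on the other summands.

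{\rm(2)} If $n=2^w$, then $N_G(S)=S\langle g\rangle$.
\end{Lemma}

\begin{proof}
(1) For $s\in A$ this holds because $c-1$ is invertible for $1\ne c\in Q$. Otherwise $sV_l=V_m$ for some $l\ne m$, and $(s-1)V=(s-1)V_l$ by dimension. This subspace lies in $V_l\perp V_m$, so $s$ is trivial on the other summands and $sV_m=V_l$. It also meets $V_l$ trivially and contains $(s^2-1)V_l\subseteq V_l$. Hence $s^2=1$.

(2) By (1), the elements $s\in S$ of order $4$ with $\dim(s-1)V=2$ are the elements of order $4$ in the groups $[Q]_l$. Hence $N_G(S)\le M$. Since $N_{S_n}(P)=P$ \cite[Lemma~4]{CF}, the normalizer of $P$ in $\mathbb F_3^n\rtimes S_n$ is generated by $P$ and the vectors fixed by $P$. As $P$ is transitive, these are the constant vectors.
\end{proof}

For the rest of this section, let $n=2^w$ and $S\le K\le G$. By the transitivity of $P$, the involutions $z_1,\dots,z_n$ lie in one conjugacy class $D$ of $K$.

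\begin{Lemma}
If two elements of $D$ generate a nonabelian $2$-group, then $g\in K$.
\end{Lemma}

\begin{proof}
By Sylow's theorem we may take both elements in $S$. One of them, say $t$, is not among the commuting elements $z_l$, so it is of the second kind in Lemma~2(1). We display only the action on $V_l\perp V_m$, since all elements used below are trivial on the other summands. After conjugation by an element of $[Q]_m$, we have $t=\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$.

Let $U=(t-1)V=\{(v,v)\mid v\in F^2\}$, and let $Sp(U)$ be the pointwise stabilizer of $U^\perp$ in $G$. Since $t\in D$, the group $K\cap Sp(U)$ contains a conjugate of $[Q]_1$, so it has odd index in $Sp(U)$. For $c\in\{\bi,\bj\}$ consider the $2$-element
$$r_c=\frac12\begin{pmatrix}c+1&c-1\\c-1&c+1\end{pmatrix}=\frac{1+c}2\begin{pmatrix}1&c\\c&1\end{pmatrix}\in Sp(U).$$
It agrees on $U$ with $[c]_l[c]_m\in K$, so it normalizes $K\cap Sp(U)$. A $2$-element that normalizes a subgroup of odd index belongs to that subgroup. Thus $K$ contains $r_c$, and therefore also
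$$h_c=[c]_m\,r_c\,[c]_m=\frac{1+c}2\begin{pmatrix}1&-1\\-1&-1\end{pmatrix}.$$
The square of the matrix $\left(\begin{smallmatrix}1&-1\\-1&-1\end{smallmatrix}\right)$ is the scalar $2$. Hence $h_{\bi}h_{\bj}=[-\omega]_l[-\omega]_m$, and so $[\omega]_l[\omega]_m\in K$. The product of the conjugates of this element by all elements of $P$ is $g^{2|P|/n}$. The exponent is a power of $2$, so $g\in K$.
\end{proof}

\begin{Lemma}
If some $y\in K$ has a block with $\det y_{lm}\notin\{0,1\}$, then $g\in K$.
\end{Lemma}

\begin{proof}
Put $a=\det y_{lm}$, $s=[\bi]_l$, $t=yz_my^{-1}$ and $X=\langle s,t\rangle\le K$. Both $t$ and $z=s^2$ lie in $D$. We first embed $X$ in $GL_2(\Omega)$.

Let $e$ be the $l$th block column of the identity matrix, let $u$ be the $m$th block column of $y$, and put $f=uy_{lm}^{-1}-e$. By \eqref{col},
$$e^*e=1,\qquad e^*f=0,\qquad f^*f=a^{-1}-1\ne0,$$
$$s=1+e(\bi-1)e^*,\qquad t=1-2a(e+f)(e+f)^*.$$
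So $W=\{ev+fv'\mid v,v'\in F^2\}$ is a nondegenerate $4$-space, and $X$ is trivial on $W^\perp$. In the coordinates $(v,v')$ on $W$,
\begin{equation}\label{st}
s=\begin{pmatrix}\bi&0\\0&1\end{pmatrix},\qquad t=\begin{pmatrix}1-2a&2a-2\\-2a&2a-1\end{pmatrix}.
\end{equation}
Extend scalars to $\Omega$, and let $v_\pm$ be eigenvectors of $\bi$ with eigenvalues $\pm\iota$, where $\iota^2=-1$. The planes $W_\pm=\langle ev_\pm,fv_\pm\rangle$ are $X$-invariant and totally isotropic, and they span $W$. They are therefore dual $X$-modules, and $X$ is faithful on $W_+$. So we may view $X$ as the subgroup of $GL_2(\Omega)$ given by \eqref{st} with $\iota$ in place of $\bi$.

Let bars denote images in $PGL_2(\Omega)$. All determinants in $X$ are powers of $\iota$, so the kernel of $X\to\bar X$ is a $2$-group. The off-diagonal entries of $t$ are nonzero. Hence $t$ does not commute with $z=\operatorname{diag}(-1,1)$, and $\bar X$ fixes no point of the projective line. We apply Lemma~1, noting that $|\bar s|=4$.

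If $\bar X$ is dihedral, then $\langle\bar s\rangle$ is normal in $\bar X=\langle\bar s,\bar t\rangle$, so $X$ is a $2$-group. Then Lemma~3 applies to $z$ and $t$.

Otherwise $\bar X$ contains a copy of $A_4$. Conjugating this copy, we may assume that its four-subgroup $E$ lies in a Sylow $2$-subgroup of $\bar X$ containing $\bar s$. This Sylow subgroup is dihedral, and its central involution $\bar s^2=\bar z$ lies in each of its four-subgroups. So $\bar z\in E$, and $E=\langle\bar z,\bar z^{\bar x}\rangle$ for some $x\in X$. The $2$-group $\langle z,z^x\rangle$ is nonabelian, because the only conjugates of $z$ in $GL_2(\Omega)$ that commute with $z$ are $\pm z$. Lemma~3 applies again.
\end{proof}

\begin{Lemma}
If $g\notin K$, then every element of $K$ is monomial.
\end{Lemma}

\begin{proof}
By Lemma~4, all blocks of all elements of $K$ have determinant $0$ or $1$. Fix $y\in K$ and an index $m$. By \eqref{col}, $\det y_{lm}=1$ for some $l$. We must show that $y_{rm}=0$ for every $r\ne l$.

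The $(r,l)$ block of $y[\bi]_my^{-1}$ is $y_{rm}(\bi-1)y_{lm}^*$, with determinant $2\det y_{rm}$. Since $2\notin\{0,1\}$, we get $\det y_{rm}=0$. So, by \eqref{col}, the involution $t=yz_my^{-1}$ has blocks
$$t_{ll}=-1,\qquad t_{rr}=1,\qquad b:=t_{rl}=-2y_{rm}y_{lm}^*,$$
and $\det b=0$. For $c,d\in Q$, the $(r,l)$ block of $t[c]_l[d]_rt\in K$ is
$$t_{rl}(c-1)t_{ll}+t_{rr}(d-1)t_{rl}=db-bc,$$
with determinant $-\tr(dbc^*b^*)$. This number lies in $\{0,1\}$ and changes sign when $d$ is replaced by $-d$. Hence it is $0$. As $Q$ spans $M_2(F)$, it follows that $bxb^*=0$ for all $x\in M_2(F)$. Therefore $b=0$, that is, $y_{rm}=0$.
\end{proof}

\section*{Proof of Theorem 1}

By hypothesis, the binary expansion of $n$ contains two powers of $2$ whose exponents have opposite parity, or three whose exponents have the same parity. Their sum $m$ is divisible by $3$, and $\binom nm$ is odd. Put $B=S_m\times S_{n-m}$. Then $AB$ has odd index in $G$, and it suffices to show that $B$ is not pronormal in $M/A=\mathbb F_3^n\rtimes S_n$.

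Let $Z$ be the group of vectors whose first $m$ coordinates sum to $0$, and let $\varepsilon=(1,0,\dots,0)$. Then $\langle B,B^\varepsilon\rangle\le BZ$. If $B$ were pronormal, we would have $B^\varepsilon=B^v$ for some $v\in Z$, and $\varepsilon-v$ would centralize $B$. Its first $m$ coordinates would then be equal, and so would sum to $0$. But their sum is $1$. \qed

\section*{Proof of Theorem 2}

Let $H$ have odd index in $G$, and let $y\in G$. We may assume that $S\le H$. By Sylow's theorem, $S^{yx}=S$ for some $x\in\langle H,H^y\rangle$. By Lemma~2(2), $H^{yx}=H^h$ with $h\in\langle g\rangle$. Put
$$K=\langle H,H^h\rangle\le\langle H,H^y\rangle.$$
It suffices to show that $H$ and $H^h$ are conjugate in $K$. This is clear if $h\in K$. So assume that $h=g^{\pm1}\notin K$. We show that then $H^h=H$.

Consider the groups
$$L=\{c\in SL_2(q)\mid[c]_1\in K\},\qquad L_0=\{c\in SL_2(q)\mid[c]_1\in H\}.$$
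We have $Q\le L_0\le L$. Also $\omega\notin L$, since otherwise the transitivity of $P$ would give $g\in K$. Hence the Sylow $2$-subgroup $Q$ is self-normalizing in $L$, and $L/\{\pm1\}$ contains no $A_4$. As $Q$ is absolutely irreducible, Lemma~1 shows that $L/\{\pm1\}$ is dihedral. Its order is divisible by $4$, so it has a central involution. Thus $L$ normalizes one of $\langle\bi\rangle$, $\langle\bj\rangle$, $\langle\bk\rangle$.

Since $H^h\le K$, the group $L$ contains both $L_0$ and its conjugate by $\omega^{\pm1}$. So $L_0$ normalizes two of these three cyclic groups, and hence normalizes $Q$. Therefore $L_0=Q$.

By the transitivity of $P$, the elements of $H$ that are trivial on $V_l^\perp$ form exactly the group $[Q]_l$, for each $l$. By Lemma~5, $H$ permutes the $V_l$. Hence $H$ normalizes $A$, and $A\le H\le M$. Since $gA$ is central in $M/A$, we conclude that $H^h=H$. \qed

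\end{document}
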